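# Provably Near-Optimal Closed-Loop Control for Adiabatic Quantum Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed-loop optimization of adiabatic schedules has rested largely on numerical evidence. Here, a protocol is developed that provably finds a gapped path, whenever one exists, through the $L$-dimensional control space of a black-box device. It requires no ancillas and no knowledge of the spectrum or the solution. The learned schedule has runtime $O(T_*\log^2T_*)$, where $T_*$ is the adiabatic brachistochrone time minimized over all paths. The training time is polynomial in $T_*$ for fixed $L$. In contrast, every optimizer that observes only the final problem energy is shown to need exponential time on a three-control family with polynomial $T_*$. It is also shown that the exponent of the training time must grow linearly with $L$.

*Introduction.*—Adiabatic quantum computation (AQC) steers a Hamiltonian $H(x)$, with controls $x\in[0,1]^L$, from a point $x_{\rm i}$ whose ground state is easy to prepare to a point $x_{\rm f}$ whose ground state solves a problem [1,2]. Let $\Phi(x)$, $E_0(x)$ and $\Delta(x)$ be the ground state, ground energy and gap. The local adiabatic condition [3] assigns to a path $\gamma$ from $x_{\rm i}$ to $x_{\rm f}$ the time

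$$A(\gamma)=\int_\gamma\frac{|dx|}{\Delta(x)^2},\qquad T_*=\inf_\gamma A(\gamma),\tag{1}$$

where $|\cdot|$ is the maximum norm. Up to the choice of norm, this is the functional of the quantum adiabatic brachistochrone (QAB) [4].

Methods that optimize such quantities directly require spectral information [3–6]. Quiroz's Closed-Loop Optimized Adiabatic Quantum Control (CLOAQC) instead runs stochastic gradient descent on the measured final energy [7]. In simulations it approaches the time-optimal Grover schedules, improves on a linear schedule for MAX 2-SAT, and tolerates small unitary errors. Neither it nor related variational methods [8] are guaranteed to find a good path. Adaptive methods with guarantees treat a prescribed one-parameter path, using a gap oracle [9] or spectrally filtered overlaps [10].

The closest result for several controls is due to Liu, Preskill and Huang [11]. To map phase diagrams, they transport ground states across a constant-dimensional grid, select among them by energy, and search for gapped paths by dynamic programming. That strategy is also used below. Their algorithm takes a classical description of the Hamiltonian and relies on nonlocal measurements that call for a fault-tolerant computer. Their variant with local measurements assumes that gapped paths are not too rare.

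In this work, a protocol called Echo-Guided Path Search (EGPS) is developed that runs on the uncharacterized analog device itself and assumes nothing about the shape of the gapped region. Its output is a schedule whose runtime is within logarithmic factors of the global optimum $T_*$. Two lower bounds accompany it. One shows that EGPS is exponentially faster in the worst case than any protocol built on the CLOAQC objective.

*EGPS protocol.*—Units are chosen so that $\|H(x)\|\le1$. The function $H$ is assumed to extend holomorphically to a neighborhood of $\{z:\operatorname{Re}z\in[0,1]^L,\ |\operatorname{Im}z|\le\frac12\}$, with $\|H(z)-H(z')\|\le|z-z'|$ on that set. Every Hamiltonian affine in the controls qualifies after rescaling. The points $x_{\rm i}\ne x_{\rm f}$ have coordinates in $\{0,\frac12,1\}$. Errors are measured by the trace distance $D[\psi,\phi]=(1-|\langle\psi|\phi\rangle|^2)^{1/2}$, and $C$ denotes universal constants.

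A *run* prepares $\Phi(x_{\rm i})$, applies a schedule $x(t)$, and ends with one measurement. Its cost is its duration plus one. Two measurements are used:

- The *return test* checks whether the state is $\Phi(x_{\rm i})$.
- The *energy readout* at the endpoint $v$ has outcomes in $[-1,1]$ and mean $\langle\tilde H(v)\rangle$, where $\tilde H$ approximates $H$.

For $\tilde H=\sum_lx_lH_l$ with $\sum_l\|H_l\|\le1$, the readout consists of measuring one randomly chosen $H_l$. For a transverse-field annealer with $ZZ$ and $XX$ couplings, both measurements need only read all qubits in the $x$ or the $z$ basis.

The inputs are a budget $B\ge1$, an accuracy $\epsilon\in(0,\frac12]$ and a failure probability $\delta\in(0,\frac12]$. Set

$$K=\lceil640B\rceil,\qquad \eta=\frac{\epsilon^2}{10^4K^3},\qquad r_{\max}=\lceil2\ln(2/\eta)\rceil .$$

The control space is covered by a grid whose spacing is the largest power of two not exceeding $1/(128K)$. A *move* between grid points $u$ and $v$ is the ramp

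$$x(t)=u+\left[\frac12+\frac{\tanh(t/2\tau)}{2\tanh(r/2)}\right](v-u),\qquad|t|\le r\tau.\tag{2}$$

Here $v-u\in\rho\{-5,\dots,5\}^L$, with $\rho$ a power of two between the grid spacing and 1. The parameter $r\in[2,r_{\max}]$ is an integer, and $\tau\in[1,r_{\max}K]$ is a power of two.

The *echo* $R(S)$ of a schedule $S$ is the probability of passing the return test after three operations: applying $S$, waiting at its endpoint for a time uniform in $[0,K/\eta]$, and applying $S$ backward. Only the order of the controls is reversed, not the sign of $H$. Forward–backward tests and random-time dephasing are known tools [8,12–14].

All probabilities and mean energies are estimated to accuracy $\eta$ from fresh runs. Estimates carry hats. The protocol has three steps.

1. **Explore.** Store the empty schedule at $x_{\rm i}$, and perform rounds $k=1,\dots,K$. The candidates at a grid point $v$ are the schedule stored there in the previous round and all one-move extensions to $v$ of schedules stored in that round. Discard candidates with $1-\hat R>(7k-3)\eta$. Store at $v$ the survivor of lowest estimated energy, if there is one.

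2. **Weigh.** Let $S_v$ be the schedules stored at the end. Let $F_v$ be the return probability for $S_v$ followed by its reverse. For each move $e:u\to v$ between points with stored schedules, let $F_e$ be the return probability for $S_u$, then $e$, then the reverse of $S_v$. Give $e$ the weight
$$w_e=(1-\hat F_e)^{1/2}+(1-\hat F_v)^{1/2}+2\sqrt\eta .$$

3. **Shorten.** Output the fastest sequence of moves from $x_{\rm i}$ to $x_{\rm f}$ with total weight at most $\epsilon/2$. Durations are integers, so this is a standard dynamic program.

The echo is what controls the accumulation of error. Mean energy determines infidelity only within a factor of order $1/\Delta$, and selection by energy alone could lose such a factor repeatedly. The echo measures the infidelity to leading order, and energy is needed only to tell the ground state from excited states.

*Convergence and performance.*—Let $\Delta_\gamma$ be the minimum gap on $\gamma$.

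**Theorem 1.** *Suppose some path $\gamma$ has $A=A(\gamma)\le B$, and $\|\tilde H(x)-H(x)\|\le\Delta_\gamma/10$ for all $x$. With probability at least $1-\delta$, EGPS outputs a schedule that prepares $\Phi(x_{\rm f})$ to trace distance $\epsilon$ in time*

$$T\le C\int_\gamma\ln^2\!\Big(2+\frac{A\Delta(x)}{\epsilon}\Big)\frac{|dx|}{\Delta(x)^2}\le CA\ln^2\!\Big(2+\frac{2A}{\epsilon}\Big).\tag{3}$$

*The total cost of all training runs is at most $(CB)^L\,\mathrm{poly}(B/\epsilon)\ln(1/\delta)$, where the degree of the polynomial is independent of $L$.*

The proof is in Appendix A. The protocol does not know $\gamma$, so with an unbiased readout and $B\ge2T_*$ the runtime is $O(T_*\ln^2(2+T_*/\epsilon))$. If no bound on $T_*$ is known, $B$ can be doubled repeatedly. The guarantee then applies to every output from $B\ge2T_*$ onward, although the protocol does not certify when that point is reached.

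*Grover's search algorithm.*—Take

$$H=\tfrac12x_1(I-|+\rangle\langle+|)+\tfrac12x_2(I-|m\rangle\langle m|)$$

on $N$ items. On the straight path $(1-s,s)$, the gap is $\Delta=\Theta((1+\xi)/\sqrt N)$ with $\xi=\sqrt N|1-2s|$ [3]. Hence $A=\Theta(\sqrt N)$, and Eq. (3) gives

$$T\le C\sqrt N\int_0^\infty\frac{\ln^2[(2+\xi)/\epsilon]}{(1+\xi)^2}\,d\xi=O\big(\sqrt N\ln^2(1/\epsilon)\big).$$

The learned schedule therefore has the optimal $\sqrt N$ scaling at every system size. Training takes $\mathrm{poly}(N)$ time, so this is a statement about the schedule and not a faster search algorithm.

*Optimized controls for MAX 2-SAT.*—Reference [7] uses up to four controls, including a non-stoquastic catalyst, to enlarge the gap. Suppose some path, however long or winding, has gap at least $\Delta_0$. Round it to a dyadic grid of spacing in $(\Delta_0/16,\Delta_0/8]$ and erase loops. The resulting polygon has gap at least $\Delta_0/2$, so $T_*\le(C/\Delta_0)^{L+1}$.

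Thus, for any fixed number of controls, EGPS solves in polynomial time every instance that admits some path with an inverse-polynomial gap. No claim is made that all MAX 2-SAT instances admit one.

*Robustness to noise.*—Theorem 1 refers to the true Hamiltonian, including its systematic errors. The three error models of Ref. [7] are analytic when their ramp parameter is tied to a control. If their norm is at most $\Delta_\gamma/10$, reading out the nominal Hamiltonian suffices.

Static errors may be much larger. Let $H=H_{\rm d}+\sum_lx_lH_l$ with $\sum_l\|H_l\|\le1$, where the drift $H_{\rm d}$ is unknown and cannot be measured. Every schedule obeys the work identity

$$\langle H\rangle_{\rm end}=E_0(x_{\rm i})+\sum_l\int\dot x_l\,\langle H_l\rangle_t\,dt .$$

Sample $(l,t)$ with density proportional to $\|H_l\||\dot x_l|$, stop the run at time $t$, and measure $H_l$. For a schedule of at most $K$ moves, this gives an unbiased estimator of the sum with values in $[-K,K]$. The constant $E_0(x_{\rm i})$ does not affect comparisons. Theorem 1 therefore holds for arbitrary drift with $K^2$ times as many energy samples, provided the preparation and the return test refer to the true initial ground state.

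*Limits of other protocols.*—EGPS uses more information than the final energy. The next result shows that some additional information is necessary. In the lower bounds, the cost of a protocol includes one execution of its output.

**Theorem 2.** *For every $n$ there are two families of devices, labeled by $c\in\{0,1\}^n$ and having $T_*\le\mathrm{poly}(n)$, with the following properties for uniformly random $c$.*

*(a) The first is affine in two controls. Every schedule chosen independently of $c$, of any duration and any speed, has mean fidelity at most $0.7^n$ with $\Phi(x_{\rm f})$.*

*(b) The second has three controls. Every adaptive protocol that measures only the problem Hamiltonian $H(x_{\rm f})$ and achieves mean fidelity at least $\frac12$ has cost at least $\frac12(0.7)^{-n/2}$.*

EGPS succeeds on both families in polynomial time. Part (b) covers the CLOAQC objective with any optimizer and any parametrization of the controls, including diabatic ones. The proof is in Appendix B.

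The dependence on the number of controls is also unavoidable.

**Theorem 3.** *For $L\ge3$, $m\ge1$ and $B=5120(L-2)^2m^4$, there is an affine family with $T_*\le B$ on which achieving $D\le\frac14$ with probability $\frac23$ costs at least $\frac12m^{(L-2)/2}$. This holds even if a run may end by measuring any term of the Hamiltonian or by any instance-independent measurement.*

The proof is in Appendix C. For fixed $L$, the optimal exponent of $B$ in the training cost thus lies between $(L-2)/8$ and $L+O(1)$.

*Conclusions.*—A black-box adiabatic processor with a fixed number of controls can learn, in time polynomial in $T_*$, a schedule that nearly attains the global brachistochrone time. Feedback from the final energy alone cannot do so in general. The benchmark is Eq. (1), which diabatic controls may beat on particular instances. The lower bounds use specially constructed Hamiltonians that are not claimed to be local. The exact training exponent and the treatment of decoherence remain open.

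## Appendix A: Convergence of EGPS

Weyl's inequality gives $|\Delta(x)-\Delta(y)|\le2|x-y|$. Also $\Delta\le2$.

### Accuracy of one move

The following bound uses the standard device of continuing to complex time [15].

**Lemma 1.** *Let $\Delta(u),\Delta(v)\ge g$, $|v-u|\le g/8$ and $r/g\le\tau<2r/g$. The move (2) lasts less than $4r^2/g$, and its unitary $U$ satisfies $D[U\Phi(u),\Phi(v)]\le2e^{-r/2}$. The same holds for the reversed move.*

*Proof.* Put $\lambda=|v-u|$ and $G(f)=H(u+f(v-u))$. First use the untruncated ramp $f(t)=(1+e^{-t/\tau})^{-1}$.

On the strip $0\le\operatorname{Im}t\le\sigma=\pi\tau/2$, one has $|f-\frac12|\le\frac12$, and $f$ approaches $0$ and $1$ exponentially at the two ends. Hence $i\dot\psi=G(f(t))\psi$ has a holomorphic solution with $e^{iH(u)t}\psi\to\Phi(u)$ on the left and $e^{iH(v)t}\psi\to\chi$ on the right, for some vector $\chi$. Both limits are uniform across the strip.

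On the upper edge, $\operatorname{Im}f(s+i\sigma)=1/(2\cosh(s/\tau))$, which integrates to $\sigma$. The operator $G(\operatorname{Re}f)$ is self-adjoint and $\|G(f)-G(\operatorname{Re}f)\|\le\lambda\operatorname{Im}f$. So $\|\psi\|$ grows by at most $e^{\lambda\sigma}$ along that edge, and

$$\|e^{\sigma H(v)}\chi\|\le e^{\sigma(E_0(u)+\lambda)}\le e^{\sigma(E_0(v)+2\lambda)} .$$

The excited part of $\chi$ therefore has norm at most $e^{-\sigma(g-2\lambda)}\le e^{-r}$.

The ramp in Eq. (2), extended by constants, differs from $f$ by at most $e^{-r}$ for $|t|\le r\tau$ and by at most $e^{-|t|/\tau}$ elsewhere. By Duhamel's formula, using it changes $\chi$ by at most $2\lambda\tau(r+1)e^{-r}\le\frac12r(r+1)e^{-r}$. The two errors sum to at most $2e^{-r/2}$. The reversed move is the move from $v$ to $u$ with the same parameters. ∎

### Checkpoints

Parametrize $\gamma$ by arc length $s\in[0,\ell]$, where $\ell\ge\frac12$. Starting from $s_0=0$, let $\Delta_j=\Delta(\gamma(s_j))$ and let $\rho_j$ be the power of two in $(\Delta_j/128,\Delta_j/64]$. Set $s_{j+1}=\min(\ell,s_j+\rho_j)$, and stop at $s_J=\ell$. Then $J\ge16$.

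On step $j$, the gap stays within $\Delta_j/32$ of $\Delta_j$. In particular, $\rho_{j+1}/\rho_j\in\{\frac12,1,2\}$.

Let $v_j$ be a nearest point to $\gamma(s_j)$ whose coordinates are multiples of $\rho_j$, and put $g_j=0.9\Delta_j$. Then $v_0=x_{\rm i}$, $v_J=x_{\rm f}$, and for $j<J$,

$$\Delta(v_j),\Delta(v_{j+1})\ge g_j\ge0.9\Delta_\gamma,\qquad|v_{j+1}-v_j|\le\tfrac52\rho_j\le g_j/8 .$$

Moreover, $v_{j+1}-v_j\in\frac12\rho_j\{-5,\dots,5\}^L$.

Every step except possibly the last contributes at least $1/(153g_j)$ to $A$. The last satisfies $1/g_{J-1}\le(32/31)/g_{J-2}$. Therefore

$$\Sigma:=\sum_{j<J}\frac1{g_j}\le320A\le\frac K2.\tag{A1}$$

It follows that $J\le K$, $g_j\ge2/K$ and $\rho_j/2\ge1/(128K)$. So the $v_j$ are grid points, and for every allowed $r$, consecutive ones are joined by a move satisfying Lemma 1.

### The echo

For a schedule $S$ ending at $v$, with reverse $\bar S$, define

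$$a=U_S\Phi(x_{\rm i}),\qquad b=U_{\bar S}^\dagger\Phi(x_{\rm i}),$$

$$\alpha=1-|\langle\Phi(v)|a\rangle|^2,\qquad\beta=1-|\langle\Phi(v)|b\rangle|^2 .$$

**Lemma 2.** *If $\Delta(v)\ge2/K$, then*

$$\alpha+\beta-2\alpha\beta-\eta\le1-R(S)\le\alpha+\beta+\eta .$$

*Proof.* The echo is the average of $|\langle b|e^{-iH(v)t}|a\rangle|^2$ over the waiting time. Split the amplitude into its ground and excited parts. The first has squared modulus $(1-\alpha)(1-\beta)$, and the second has squared modulus in $[0,\alpha\beta]$.

For $\omega\ge2/K$, the average of $e^{-i\omega t}$ has modulus at most $2\eta/(\omega K)\le\eta$. The averaged cross term is thus at most $2\eta\sqrt{\alpha(1-\alpha)\beta(1-\beta)}\le\eta$ in modulus. ∎

### Proof of Theorem 1

Assume that all estimates are accurate to $\eta$. The probability of this event is treated at the end.

*Exploration.* The claim is that after round $k$, each $v_j$ with $j\le\min(k,J)$ holds a schedule with

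$$\alpha+\beta\le7k\eta.\tag{A2}$$

This is true for $k=0$. In round $k$, consider the schedule already stored at $v_j$ if $j<k$. If $j=k$, consider the one at $v_{k-1}$ extended by the move of Lemma 1 with $r=r_{\max}$. That move and its reverse have error at most $\eta$, so the extension changes each of $\alpha$ and $\beta$ by at most $\eta$. In either case this candidate has $\alpha+\beta\le(7k-5)\eta$. By Lemma 2 it passes the echo threshold.

Its energy exceeds $E_0(v_j)$ by at most $2\alpha\le14K\eta$. Allowing for sampling error and readout bias, the energy of the stored winner exceeds $E_0(v_j)$ by at most

$$16K\eta+\frac{\Delta_\gamma}5\le\Big(\frac18+\frac29\Big)\Delta(v_j).$$

The winner therefore has $\alpha\le\frac12$. It also passed the threshold, so Lemma 2 gives

$$\alpha+\beta(1-2\alpha)\le d:=(7k-1)\eta .$$

Hence $\alpha\le d$ and $\beta\le2d$, and then $\alpha+\beta\le d+4d^2$. Since $4d^2\le196K^2\eta^2\le\eta$, Eq. (A2) follows.

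Write $a_v,b_v$ for the vectors of $S_v$. At every checkpoint, both are within trace distance $\epsilon_0=\sqrt{7K\eta}\le\epsilon/(32K)$ of $\Phi(v_j)$.

*Accuracy of the output.* For any move $e:u\to v$, whether or not the gap is open there,

$$D[U_ea_u,a_v]\le D[U_ea_u,b_v]+D[b_v,a_v]=\sqrt{1-F_e}+\sqrt{1-F_v}\le w_e .$$

A sequence of total weight at most $\epsilon/2$ thus maps $a_{x_{\rm i}}$ to within $\epsilon/2$ of $a_{x_{\rm f}}$. It prepares $\Phi(x_{\rm f})$ with error at most $\epsilon/2+2\epsilon_0\le\epsilon$.

*Runtime.* Join $v_j$ to $v_{j+1}$ by the move of Lemma 1 with $r_j=\lceil2\ln(8g_j\Sigma/\epsilon)\rceil$. Since $1\le g_j\Sigma\le K$, this value lies in $[2,r_{\max}]$. The error of the move is at most $\epsilon/(4g_j\Sigma)$, so its weight is at most

$$\frac\epsilon{4g_j\Sigma}+4\epsilon_0+4\sqrt\eta\le\frac\epsilon{4g_j\Sigma}+8\epsilon_0 .$$

The weights sum to at most $\epsilon/4+8K\epsilon_0\le\epsilon/2$. This sequence is therefore admissible, and $T\le\sum_j4r_j^2/g_j$.

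Each full step has length $\Theta(g_j)$ and gap $\Theta(g_j)$, and the last step can be charged to its predecessor. Together with Eq. (A1), this gives Eq. (3).

*Training cost.* There are $K$ rounds, at most $(256K+1)^L$ grid points, and $11^LO(r_{\max}^3)$ moves per point. By Hoeffding's inequality and a union bound, $O(\eta^{-2}L\ln(K/\epsilon\delta))$ runs per estimate make all estimates accurate with probability at least $1-\delta$. Each run lasts $O(K^2r_{\max}^2+K/\eta)$. The product of these quantities has the stated form. ∎

## Appendix B: A maze that requires feedback

The construction places obstacles in control space. The main task is to show that no control, however fast, can cross an obstacle without leaking amplitude.

### A leaky qubit

Fix an even Schwartz function $\varphi\ge0$ with integral 1 whose Fourier transform $\hat\varphi$ is supported in $[-1,1]$. For $0<\theta\le1$ and a large universal constant $C_0$, set

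$$W=C_0/\theta,\qquad\mu=\theta/C_0,\qquad\varphi_W(t)=W\varphi(Wt),$$

$$\kappa(\omega)=\omega\,\hat\varphi(\omega/W)\,\mathbf 1_{\omega>0},\qquad\lambda=\mu W^{-3/2}.$$

A *leaky qubit* is the Friedrichs model [16] on $\mathbb C^2\oplus L^2([0,W];\mathbb C^2)$ given by

$$i\dot\xi=h(t)\xi+\lambda\int\kappa\,\zeta\,d\omega,\qquad i\dot\zeta(\omega)=\omega\zeta(\omega)+\lambda\kappa(\omega)\xi ,$$

where $h$ is Hermitian and $\|h\|\le1$. The coupling has norm at most $\mu$.

Call $h$ *safe* if one eigenvalue is at most $-\theta$ and the other is nonnegative. By the min–max principle, the model then has ground energy at most $-\theta$ and gap at least $\theta-\mu\ge\theta/2$.

**Lemma 3.** *Let $h(t)$ be measurable, and constant and safe on each of $t\le0$ and $t\ge T$. Start in the ground state, and let $P$ be the final probability of being outside the ground state. If $(\varphi_W*h)(t)\ge\theta I$ for some $t$, then $P\ge\theta^8/C_0^6$.*

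*Proof.* It may be assumed that $P\le\mu^2$, since otherwise the claim holds. Define

$$k(t)=\frac1{2\pi}\int\kappa(\omega)e^{-i\omega t}d\omega,\qquad m=2\operatorname{Re}k,\qquad y=k*\xi .$$

Integration by parts gives $|k(t)|\le CW^2/(1+W^2t^2)$ and $m(t)=-1/(\pi t^2)+O(1/(W|t|^3))$. The Fourier transform of $m$ is $|\omega|\hat\varphi(\omega/W)$. Writing $m_+$ for the positive part of $m$, it follows that

$$\int m=0,\quad\int|m|\le CW,\quad\int m_+t^2\le\frac CW,\quad i\dot\varphi_W=2k-m.\tag{B1}$$

*Step 1: emission is irreversible.* Let

$$Z(s,t)=(2\pi)^{-1/2}\int e^{-i\omega(s-t)}\zeta(\omega,t)\,d\omega ,$$

so that $\|Z(\cdot,t)\|_2=\|\zeta(t)\|$. Solving the equation for $\zeta$ gives

$$Z(s,t)=-i\sqrt{2\pi}\,\lambda\int_{-\infty}^tk(s-t')\xi(t')\,dt'.\tag{B2}$$

The part $t'<0$ reproduces the initial ground state, for which $\zeta=\lambda\kappa\xi/(E-\omega)$ with $E<0$.

As $t\to\infty$, $Z(s,t)$ tends to $-i\sqrt{2\pi}\lambda y(s)$ for each $s$. The contribution of the final ground state to $Z(s,t)$ tends to zero by the Riemann–Lebesgue lemma. The rest of the state has norm $\sqrt P$. Fatou's lemma gives

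$$\sqrt{2\pi}\,\lambda\|y\|_2\le\sqrt P .$$

Since $y$ has frequencies only in $[0,W]$, for every $t$,

$$\|y(t)\|\le\sqrt{W/2\pi}\,\|y\|_2\le\frac{W^2\sqrt P}{2\pi\mu}.\tag{B3}$$

By Eq. (B2), $Z(s,t)$ differs from $-i\sqrt{2\pi}\lambda y(s)\mathbf 1_{s<t}$ by at most $C\lambda W/(1+W|s-t|)$. This function has $L^2$ norm at most $C\mu$. Thus $\|\zeta(t)\|\le\sqrt P+C\mu$, and for all $t$,

$$1-C\mu^2\le\|\xi(t)\|^2\le1.\tag{B4}$$

*Step 2: positive energy forces emission.* By Eq. (B1),

$$\varphi_W*(i\dot\xi)=2y-m*\xi .$$

Evaluate this at the time $t$ in the hypothesis, and take the real part of its inner product with $\xi(t)$. The equation of motion gives $\|\dot\xi\|\le2$, so the left side is at least $\theta(1-C\mu^2)-C/W-\mu$.

The right side is treated as in the Córdoba–Córdoba inequality [17]. Equation (B4) gives

$$\operatorname{Re}\langle\xi(t)|\xi(t')\rangle=1-\tfrac12\|\xi(t)-\xi(t')\|^2+O(\mu^2).$$

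Using Eq. (B1) and $\|\dot\xi\|\le2$,

$$\operatorname{Re}\langle\xi(t)|(m*\xi)(t)\rangle\ge-C/W-CW\mu^2 .$$

Combining the two sides gives

$$\theta\le2\|y(t)\|+C(1/W+\mu+W\mu^2)=2\|y(t)\|+3C\theta/C_0 .$$

For large $C_0$, this forces $\|y(t)\|\ge\theta/4$. Equation (B3) then yields $\sqrt P\ge\theta\mu/W^2=\theta^4/C_0^3$. ∎

### Proof of Theorem 2(a)

Take $x_{\rm i}=(0,0)$, $x_{\rm f}=(1,1)$ and $\theta=1/(16n)$. For $j=1,\dots,n$, put $q_j=(j-\frac12)/n$ and

$$h_j(x)=4\theta\left[\tfrac34I+(x_1-c_j)\sigma^x+2n(x_2-q_j)\sigma^z\right].$$

Its norm is at most 1. Its eigenvalues are $4\theta(\frac34\pm d_j)$, where

$$d_j^2=(x_1-c_j)^2+4n^2(x_2-q_j)^2 .$$

So $h_j$ is safe if $d_j\ge1$, and $h_j\ge\theta I$ if $d_j\le\frac12$.

For each $j$, take $\nu=\lceil C_0^6\theta^{-8}\rceil$ noninteracting leaky qubits driven by $h_j$. Let $G_c(x)$ be the sum of all their Hamiltonians divided by $n\nu(W+1)$.

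Consider the staircase path that keeps $x_1=1-c_j$ for $(j-1)/n<x_2<j/n$ and moves horizontally only when $nx_2$ is an integer. It has length at most $n+2$, and every $d_j\ge1$ on it. Its gap is at least $\theta/(2n\nu(W+1))$, so $T_*\le\mathrm{poly}(n)$.

Now fix any schedule. Rescale time to remove the normalization, and extend the schedule by $x_{\rm i}$ in the past and $x_{\rm f}$ in the future. The smoothed schedule $\bar x=\varphi_W*x$ is continuous and tends to $x_{\rm i}$ and $x_{\rm f}$ at the two ends. It therefore crosses each line $x_2=q_j$.

At such a crossing, $d_j\le\frac12$ for at least one of the two values of $c_j$. Since $h_j$ is affine, $\varphi_W*h_j=h_j(\bar x)$, and Lemma 3 applies for that value. The $\nu$ qubits of stage $j$ then have joint fidelity at most $e^{-1}$.

The total fidelity is a product over $j$, and the $j$th factor depends only on $c_j$. Its mean is at most $[(1+e^{-1})/2]^n\le0.7^n$. ∎

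### Proof of Theorem 2(b)

Let $\Psi_c$ be the ground state of $G_c(1,1)$. Take $x_{\rm i}=(0,0,0)$, $x_{\rm f}=(1,1,1)$ and

$$H_c(x)=\tfrac14\left[(1-x_3)G_c(x_1,x_2)+x_3\big(I-|\Psi_c\rangle\langle\Psi_c|\big)\right].$$

Following the staircase and then raising $x_3$ shows that $T_*\le\mathrm{poly}(n)$. A measurement of $H_c(x_{\rm f})$ reveals only whether the state is $\Psi_c$. Call that outcome a success.

Fix a schedule of duration $T$, and let $\psi^0(t)$ be the evolution with the projector term deleted. Up to a phase and a change of time variable, this is an evolution under $G_c$. By part (a), the mean of $|\langle\Psi_c|\psi^0(t)\rangle|^2$ is at most $0.7^n$ for every $t$.

By Duhamel's formula, the true success amplitude has modulus at most

$$|\langle\Psi_c|\psi^0(T)\rangle|+\int_0^T|\langle\Psi_c|\psi^0(t)\rangle|\,dt .$$

Minkowski's inequality then bounds the mean success probability by $(T+1)^2\,0.7^n$.

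Fix the random choices of the protocol, and append a measurement to the execution of its output. Until its first success, the protocol follows a sequence of schedules that is independent of $c$. If its cost is at most $\mathcal T$, the probability of any success is at most

$$\sum_i(T_i+1)^2\,0.7^n\le\mathcal T^2\,0.7^n .$$

This must be at least $\frac12$. ∎

The continuum is not essential. Replacing $\omega$ and $\kappa$ by step functions on $M$ equal bins changes the Hamiltonian by $\mathrm{poly}(n)/M$ in norm and leaves a finite-dimensional invariant subspace containing the ground states. With $M=4^n\mathrm{poly}(n)$, both bounds persist up to constant factors for durations up to $2^n$, in dimension $2^{\mathrm{poly}(n)}$.

## Appendix C: Dependence on the number of controls

*Proof of Theorem 3.* Put $d=L-2$, and call the controls $(x_1,\dots,x_d,w,u)$. On $md$ qubits, define

$$Q=\frac1{2md}\sum_{l=1}^d\sum_{j=1}^m\left[\Big(x_l-\frac{j-1/2}m\Big)\sigma^z_{lj}+w\,\sigma^x_{lj}\right].$$

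Its gap is at least $g=1/(2m^2d)$ whenever $w=1$, and also whenever $x=c/m$ with $c\in\{0,\dots,m\}^d$. At $w=0$, the points $x=c/m$ have distinct computational basis states $|c\rangle$ as their ground states.

Add one orthogonal state $|\star\rangle$. For $c\ne0$, set

$$H_c=\tfrac18\left[Q\oplus(3-6u)|\star\rangle\langle\star|+\tfrac g4\big(|\star\rangle\langle c|+|c\rangle\langle\star|\big)\right].$$

The initial point has all controls zero, and its ground state is $|0\rangle$ for every $c$. The final point differs only in having $u=1$, and its ground state is within trace distance $\frac1{16}$ of $|\star\rangle$.

Consider the following path: raise $w$ to 1, move $x$ to $c/m$, lower $w$ to 0, raise $u$ to 1, and return $x$ to 0. On the fourth leg, $|c\rangle$ and $|\star\rangle$ form an invariant two-level system, so the bracket has gap at least $g/2$. On the other legs, the same bound follows from Weyl's inequality. Hence $T_*\le5(16/g)^2=B$.

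The lower bound is a hybrid argument [18]. Compare each device with the one whose coupling term is deleted. On that device, the state $\psi(t)$ is independent of $c$ and has no $|\star\rangle$ component. For one run of duration $T$, the two outcome distributions differ in total variation by at most

$$\int_0^T|\langle c|\psi(t)\rangle|\,dt+|\langle c|\psi(T)\rangle| .$$

The last term covers a measurement of the coupling itself. There are at least $m^d$ orthonormal states $|c\rangle$, so the average over $c$ is at most $(T+1)m^{-d/2}$.

Couple the two experiments run by run. For a protocol of cost at most $\mathcal T$, their transcripts differ with average probability at most $\mathcal Tm^{-d/2}$. A successful protocol followed by a test for $|\star\rangle$ passes with probability at least $\frac23[1-(\frac5{16})^2]>\frac12$. On the uncoupled device it never passes. Therefore $\mathcal T\ge\frac12m^{d/2}$. ∎
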